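# Bulk and brane emission of scalars by a five-dimensional black hole of arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare analytically the scalar Hawking radiation emitted into the bulk and on the brane by a five-dimensional black hole with one angular momentum. We express the transmission factors through an exact connection formula and obtain two-sided bounds from a variational principle. We then prove that the bulk power is smaller than the brane power at every spin, and that this holds for each azimuthal number separately. We also determine the leading behaviour of both powers near extremality. The proportion of the power entering the bulk does not fall to zero there. It tends to a constant, given by heat traces of quartic oscillators, which lies between 3.0% and 9.9%.

## 1 Introduction

In models with large extra dimensions [1], a small black hole radiates both along our brane and into the bulk. The division of energy between the two channels fixes how much of the evaporation is visible. Emparan, Horowitz and Myers [2] argued that the brane channel dominates, and this was confirmed numerically for scalars emitted by non-rotating holes in five to eleven dimensions [3]. The statement is quantitative rather than automatic, since it fails when the number of dimensions is large [4].

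For rotating holes the evidence consists of low-energy approximations [5] and numerical studies [6–9]. Casals, Dolan, Kanti and Winstanley [8] found that the bulk share of the scalar power falls as the rotation parameter $a$ grows. In five dimensions it is 28.3%, 20.9% and 12.5% at $a/r_h=0$, $0.5$ and $1$, where $r_h$ is the horizon radius. Kanti and Pappas [9] included a field mass and tabulated ratios up to $a/r_h=1.5$ in higher dimensions; see [10] for a review. Such computations cannot cover all spins, because the number of contributing modes grows without bound.

Analytic results are available for individual modes. The five-dimensional brane transmission factors have been written in terms of spheroidal joining factors [11], and rigorous bounds on Myers–Perry transmission factors were derived in [12]. Exact scattering data have also been obtained from monodromy, Heun connection formulae and spectral determinants [13–15]. To our knowledge, none of these methods has produced an inequality between the total bulk and brane powers.

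Here we establish two results for a massless, minimally coupled scalar in five dimensions, with a tensionless brane and one plane of rotation. We set $r_h=1$, so that $0\le a<\infty$, with $a\to\infty$ the extremal limit. Let $P_m$ be the power carried by all modes of azimuthal number $m$. First,

$$P_m^{\rm bulk}<P_m^{\rm brane}\qquad\text{for every } a\ge0 \text{ and every } m\in\mathbb Z. \tag{1.1}$$

Secondly, the total powers satisfy

$$\lim_{a\to\infty}\frac{P}{a^5}=\frac1{7\pi}\int_0^\infty u^2e^{-\pi u/2}\,\Theta_d(u)\,du,\qquad 
\Theta_d={\rm Tr}\,\exp\Big[-\frac\pi2\Big(-\nabla^2+2|x|^2+\frac{|x|^4+L^2}{u}\Big)\Big]. \tag{1.2}$$

The trace is over $L^2(\mathbb R^d)$. On the brane $d=1$ and $L=0$. In the bulk $d=2$ and $L$ is the angular momentum in the plane.

Section 2 collects the field equations and emission formulae. In section 3 we bound the angular eigenvalues and the transmission factors. Section 4 contains the proofs of (1.1) and (1.2), and we conclude in section 5. All decimal constants in the proofs are values of elementary functions.

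## 2 Theoretical background

The Myers–Perry line-element [16] is

$$ds^2=-dt^2+\frac{\alpha}{\Sigma}(dt-a\sin^2\theta\,d\psi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+(r^2+a^2)\sin^2\theta\,d\psi^2+r^2\cos^2\theta\,d\phi^2,$$

with $\alpha=1+a^2$, $\Delta=r^2-1$ and $\Sigma=r^2+a^2\cos^2\theta$. The brane metric is obtained by dropping the last term and taking $0\le\theta\le\pi$. The horizon has temperature $T_H=1/(2\pi\alpha)$ and angular velocity $\Omega_h=a/\alpha$. For a mode of frequency $\omega>0$ we define

$$k=\alpha\omega-am,\qquad g=a^2\omega^2.$$

Then $(\omega-m\Omega_h)/T_H=2\pi k$, and the superradiant modes are those with $k<0$.

### 2.1 Scalar field equations

Bulk modes have the form $e^{-i\omega t+im\psi+ij\phi}R(r)S(\theta)$, with $j\in\mathbb Z$. They obey [9, 10]

$$\frac{(\sin\theta\cos\theta\,S')'}{\sin\theta\cos\theta}+\Big(g\cos^2\theta-\frac{m^2}{\sin^2\theta}-\frac{j^2}{\cos^2\theta}+E\Big)S=0,$$

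$$\frac1r(r\Delta R')'+\Big(\frac{(k+\omega\Delta)^2}{\Delta}-\frac{j^2a^2}{r^2}-\Lambda\Big)R=0,\qquad \Lambda=E+g-2am\omega .$$

On the brane, the weights $\sin\theta\cos\theta$ and $r$ are replaced by $\sin\theta$ and $1$, and the terms in $j$ are absent. In both cases $\Lambda\ge0$, because

$$\frac{m^2}{\sin^2\theta}+g\sin^2\theta-2am\omega=\Big(\frac m{\sin\theta}-a\omega\sin\theta\Big)^2 .$$

At fixed $m$ we group the modes by their level $N=l-|m|=0,1,\dots$, where $l$ is the total angular momentum number. Each level contains one brane mode and $N+1$ bulk modes.

It is convenient to introduce the following quantities.

| | $\Psi$ | $B$ | $\tilde\Lambda$ | $\beta$ |
|---|---|---|---|---|
| bulk | $r^{1/2}R$ | $E+1-g$ | $\Lambda+1$ | $\lvert j\rvert a$ |
| brane | $R$ | $E+\frac14-g$ | $\Lambda+\frac14$ | $i/2$ |

In both channels $\tilde\Lambda=B+2\omega(k-\omega)>0$, and the radial equation becomes

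$$(\Delta\Psi')'+\Big[\frac{(k+\omega\Delta)^2}{\Delta}-\tilde\Lambda+\frac14-\frac{\beta^2+\frac14}{r^2}\Big]\Psi=0. \tag{2.1}$$

### 2.2 Hawking emission

In the Unruh state, a mode with transmission factor $\mathcal T$ has occupation number $\mathcal N=\mathcal T/(e^{2\pi k}-1)$. The power is [8, 10]

$$P=\sum_mP_m,\qquad P_m=\frac1{2\pi}\int_0^\infty\omega\sum_{\text{modes at fixed }m}\mathcal N\,d\omega. \tag{2.2}$$

The estimates at the start of section 4.4 show that these sums converge.

## 3 Analytic methods

### 3.1 Angular eigenvalues

We bound $B$ from below by comparison with a solvable potential, in the manner of Hall's envelope method [17]. Let $0\le\mu\le|m|$ and $\nu=\sqrt{m^2-\mu^2}$. Since $\nu^2/\sin^2\theta+g\sin^2\theta\ge2\nu\sqrt g$, the min–max principle gives, for bulk modes of level $N$,

$$B\ge(\mu+N+1)^2-2g+2\nu\sqrt g. \tag{3.1}$$

The same holds on the brane with $N+1$ replaced by $N+\frac12$.

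For $N=0$, the right-hand side of (3.1) is largest when

$$m^2=\mu^2\Big(1+\frac g{M^2}\Big),\qquad M=\mu+1,\qquad \nu=\frac{\mu\sqrt g}{M}.$$

We call the maximum $b^2$ (it may be negative), so that

$$b^2=M^2-D,\qquad D=2g-2\nu\sqrt g=\frac{2g}M.$$

Since $\nu\le\sqrt g$ at the maximum, $b^2$ is non-increasing in $\omega$. Comparison with $\mu=0$ and $\mu=|m|$ gives

$$b^2+2g\ge1+2|m|\sqrt g,\qquad b^2+2g\ge(|m|+1)^2. \tag{3.2}$$

When $b^2\ge0$, every bulk mode of level $N$ satisfies

$$B\ge(M+N)^2-D\ge(b+N)^2. \tag{3.3}$$

Next we bound from above the value $B_0$ of $B$ for the lowest brane mode. For the trial function $S=\sin^\mu\theta$, the Rayleigh quotient gives

$$E\le\mu(\mu+1)+\frac{g\,\mu(\mu+\frac12)}{M^2}-\frac g{2\mu+3}.$$

Equivalently,

$$B_0+\tfrac14\le b^2-\delta,\qquad \delta=M-\frac12-D\Big(\frac1{4M}+\frac1{8M+4}\Big).$$

Suppose that $b^2\ge0$. For $m=0$ we have $M=1$, so $\delta=\frac16+\frac13b^2\ge2b/\sqrt{18}$.

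For $m\ne0$ we have $g/M^2\le M/2$. Hence $(M-1)^2(1+M/2)\ge1$, which is the condition $M\ge\sqrt3$. It follows that

$$\delta\ge\frac{5M}8-\frac12+\frac{3b^2}{8M}\ge2b\sqrt{\frac{15}{64}-\frac3{16M}}\ge0.71\,b .$$

We have therefore shown that

$$B_0+\tfrac14\le b^2-2vb,\qquad v=\begin{cases}1/\sqrt{18},&m=0,\\ 0.355,&m\ne0.\end{cases} \tag{3.4}$$

### 3.2 Transmission factors

Let $\Psi$ be the solution of (2.1) with $\Psi\sim e^{i\omega r}/r$ at infinity. Near the horizon,

$$\Psi\simeq C_+(r-1)^{ik/2}+C_-(r-1)^{-ik/2}.$$

The current $\Delta\,{\rm Im}(\bar\Psi\Psi')$ is constant for $r>1$. Thus $k(|C_+|^2-|C_-|^2)=\omega$ and $\mathcal T=\omega/(k|C_+|^2)$.

We now continue $\Psi$ through the upper half-plane to $0<r<1$. This multiplies $C_\pm$ by $e^{\mp\pi k/2}$. The current is again constant there, and we write its value as

$$k\big(e^{-\pi k}|C_+|^2-e^{\pi k}|C_-|^2\big)=-\omega\mathcal Q. \tag{3.5}$$

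Eliminating $C_\pm$ gives $\mathcal Q=2\sinh(\pi k)/\mathcal T-e^{\pi k}$. In other words,

$$\mathcal N=e^{-2\pi k}\,\tau,\qquad \tau=\frac1{1+Y},\qquad Y=e^{-\pi k}\mathcal Q. \tag{3.6}$$

The case $k=0$ follows by continuity. This is a monodromy argument of the kind used in [13], and (3.6) resembles the quantum Wronskian relations of [15]. Its value for us is that $\mathcal Q$ can be computed from a real equation.

To see this, put $r=i\rho$, $\rho=\sinh y$ and $c=\cosh y$. The function $\hat\Psi=i\Psi(i\rho)\sim e^{-\omega\rho}/\rho$ is real, and $\varphi=c^{1/2}\hat\Psi$ obeys

$$\frac{d^2\varphi}{dy^2}=W\varphi,\qquad W=\Big(\omega c-\frac kc\Big)^2+\tilde\Lambda+\frac1{4c^2}-\frac{\beta^2+\frac14}{\rho^2}. \tag{3.7}$$

Write $\hat\Psi=\gamma_+f_++\gamma_-f_-$, where $f_\pm=\rho^{1/2\pm i\beta}(1+O(\rho^2))$ are the Frobenius solutions. At infinity $f_\pm\sim\delta_\pm e^{\omega\rho}/\rho$. Comparing Wronskians at the two ends gives $\omega\delta_\pm=\pm i\beta\gamma_\mp$. Setting $\rho=e^{-i\pi/2}r$ and evaluating (3.5) as $r\to0$, we find

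$$\mathcal Q=\frac{2\beta\sinh\pi\beta}{\omega}\,\gamma_+\gamma_-=2\pi\omega\,\frac{\sinh\pi\beta}{\pi\beta}\,\delta_+\delta_- . \tag{3.8}$$

This holds for $\beta>0$ and $\beta=i/2$, and the last form holds for $\beta=0$ by continuity.

Let $Y_{\rm br}(B)$ denote the value of $Y$ at $\beta=i/2$, with $\omega$ and $k$ fixed. We claim that every bulk mode satisfies

$$Y\ge Y_{\rm br}(B)\qquad\text{if } B\ge\tfrac14 . \tag{3.9}$$

With $\eta=\ln\tanh(y/2)$, the function $\chi=\varphi/\sqrt\rho$ obeys $\chi_{\eta\eta}=(U-\beta^2)\chi$. In terms of $\zeta=\tanh^2y$,

$$U=\sum_{n\ge1}U_n\zeta^n,\qquad U_1=\tilde\Lambda+(k-\omega)^2,\qquad U_n=B-\tfrac14+(n-2)\omega^2\quad(n\ge2).$$

All $U_n$ are non-negative when $B\ge\frac14$. The product $X=(c/\rho)f_+f_-$ of two solutions satisfies

$$X_{\eta\eta\eta}=4(U-\beta^2)X_\eta+2U_\eta X .$$

Its expansion $X=\sum X_n\zeta^n$, with $X_0=1$, converges for $|\zeta|<1$. Using $\partial_\eta=2\zeta\sqrt{1-\zeta}\,\partial_\zeta$, we obtain

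$$n(n^2+\beta^2)X_n=n(n-1)(n-\tfrac12)X_{n-1}+\frac12\sum_{i=0}^{n-1}(n+i)U_{n-i}X_i .$$

The coefficients on the right are non-negative and independent of $\beta$. The products

$$\Pi_n=\prod_{i=1}^n\frac{i^2+\beta^2}{i^2-\frac14}$$

increase with $n$, so induction gives $\Pi_nX_n(\beta)\ge X_n(i/2)$. Hence $\Pi_\infty X(\beta)\ge X(i/2)$ for $0<\zeta<1$. By Euler's product formula, $\Pi_\infty$ is the ratio of the values of $\sinh(\pi\beta)/(\pi\beta)$ at $\beta$ and at $i/2$. Since $\delta_+\delta_-=\lim\rho^2e^{-2\omega\rho}X$, equation (3.8) gives (3.9).

### 3.3 Variational bounds

For $\beta=i/2$, the potential $W$ is smooth, even and positive on the real $y$-axis. The solutions $\varphi(y)$ and $\varphi(-y)$ are positive, and by (3.8) their Wronskian is $2\omega\mathcal Q$. We use the amplitude–phase variables familiar from [18],

$$p=\frac{\omega\mathcal Q}{\varphi(y)\varphi(-y)},\qquad h=-\frac{p'}{2p}.$$

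They satisfy $W=p^2+h^2+h'$. Moreover $\int_{-y}^yp=\ln[\varphi(-y)/\varphi(y)]$, so the asymptotic form of $\varphi$ gives $\ln\mathcal Q=\int(p-\omega c)\,dy$.

For a positive trial function $q=\omega c+O(1/c)$, an integration by parts yields

$$\int\Big[\frac{W+q^2}{2q}+\frac{q'^2}{8q^3}-\omega c\Big]dy=\ln\mathcal Q+\int\frac{(p-q)^2+(h+q'/2q)^2}{2q}\,dy. \tag{3.10}$$

Thus $\ln\mathcal Q$ is the minimum of the left-hand side. In particular, $Y_{\rm br}$ increases with $B$.

We now define

$$\sigma=\pi\sqrt2,\qquad b_c^2=2\omega(\omega+|k|),\qquad A=\omega c+\frac{|k|}c,$$

$$\mathcal S(B)=\int\Big(\sqrt{A^2+B-b_c^2}-A\Big)dy .$$

Then $W=A^2+B-b_c^2+1/(4c^2)$. With $\ell_k=\pi(|k|-k)\ge0$, three bounds follow:

$$\ln Y_{\rm br}(B)\ge\ell_k+\mathcal S(B), \tag{3.11}$$

$$\ln Y_{\rm br}(B)\le\ell_k+\mathcal S(B+\tfrac14)\qquad\text{if } B+\tfrac14\ge b_c^2, \tag{3.12}$$

$$\ln Y_{\rm br}(B)\le\ell_k+\sigma\,\frac{B+\frac14-b_c^2}{2b_c}. \tag{3.13}$$

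For (3.11), take $q=p$ and use $W+q^2\ge2q\sqrt W$. For (3.12), take $q^2=A^2+B+\frac14-b_c^2$. For (3.13), take $q=A$ and use $\int dy/A=\sigma/b_c$. In the last two cases $|q'|\le q|\tanh y|$, so the gradient term and the term $1/(4c^2)$ together add at most $\frac14$ to $B$.

For $B\ge b_c^2$ we have $(B-2\omega^2)^2\ge4\omega^2k^2$, and therefore

$$\frac{d\mathcal S}{d\sqrt B}=\int\frac{\sqrt B\,d\rho}{\sqrt{\omega^2\rho^4+B\rho^2+B+k^2-\omega^2}}\ge\int\frac{\sqrt B\,d\rho}{\omega\rho^2+B/2\omega}=\sigma. \tag{3.14}$$

Since $\mathcal S(b_c^2)=0$, equations (3.9), (3.11) and (3.14) show that in either channel

$$Y\ge e^{\ell_k+\sigma(\sqrt B-b_c)}\qquad\text{if }\sqrt B\ge\max(b_c,\tfrac12). \tag{3.15}$$

We shall also need a direct comparison of two modes at the same $\omega$ and $m$. Let $\bar b\ge\max(b_c,\frac12)$, $\bar v>0$ and $n\ge0$. Suppose that a bulk mode has $B\ge(\bar b+n)^2$, and that a brane mode has $B+\frac14\le\bar b^2-2\bar v\bar b$. Then

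$$Y_{\rm bulk}\ge e^{\sigma n}\max\big\{e^{\sigma(\bar b-b_c)},\;e^{\sigma\bar v}\,Y_{\rm brane}\big\}. \tag{3.16}$$

The first bound is (3.15). For the second, let $B'$ be the brane value of $B+\frac14$. If $B'\ge b_c^2$, use (3.12), (3.14) and $\bar b-\sqrt{B'}\ge\bar v$. If $B'<b_c^2$, use (3.13), (3.15) and

$$\bar b-b_c+\frac{b_c^2-B'}{2b_c}\ge\frac{\bar b^2-B'}{2\bar b}\ge\bar v .$$

## 4 Results

At fixed $m$, let $\Xi(\omega)=\sum_{\rm brane}\tau-\sum_{\rm bulk}\tau$. By (2.2) and (3.6), the inequality (1.1) is equivalent to

$$\int_0^\infty\omega\,e^{-2\pi k}\,\Xi\,d\omega>0. \tag{4.1}$$

The integrand is not positive everywhere, since at high frequency the bulk has more open modes. We first show that it is positive below a threshold frequency. We then show that the surplus below the threshold exceeds the deficit above it, treating $m\neq0$ and $m=0$ in turn.

### 4.1 Emission below the bulk threshold

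By (3.2), $b^2-b_c^2\ge1$ when $k\le0$. This difference tends to $(|m|+1)^2$ as $\omega\to0$, and it decreases strictly to $-\infty$ in the range $k\ge0$. It therefore has a unique zero $\omega_*$, at which $k>0$. A star will denote values at $\omega_*$.

For $\omega\le\omega_*$, adding $b^2\ge b_c^2$ to the consequence $b^2\ge1+2\omega(\omega-k)$ of (3.2) gives $b^2\ge\frac12$. We may then apply (3.16), using (3.3) and (3.4). Let $Y_0$ refer to the lowest brane mode. Every bulk mode of level $N$ has

$$Y\ge e^{\sigma N}Z,\qquad Z=\max(1,\lambda Y_0),\qquad \lambda=\begin{cases}2.84,&m=0,\\4.84,&m\ne0,\end{cases}$$

where $\lambda<e^{\sigma v}$. Since $\sum_{N\ge1}(N+1)e^{-\sigma N}<0.024$ and $1/Z\le2/(1+Z)$, it follows that

$$\Xi\ge H(Y_0),\qquad H(Y)=\frac1{1+Y}-\frac{1.048}{1+\max(1,\lambda Y)}>0. \tag{4.2}$$

The function $H$ decreases on $[0,1/\lambda]$ and has a single maximum beyond that point. Hence, for any $\bar Y\ge1/\lambda$,

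$$\Xi\ge\min\{H(1/\lambda),H(\bar Y)\}\qquad\text{whenever } Y_0\le\bar Y. \tag{4.3}$$

In the superradiant band $m>0$, and $Y_0\ge1$ by (3.11). The bulk spectrum there is thus at most $2.096/5.84<0.36$ times the brane spectrum, at each $\omega$ and $m$ and for every spin.

### 4.2 Non-axisymmetric modes, $m\ne0$

For $k\ge0$, define the convex function

$$F=b_c^2+2g=4\alpha\omega^2-2am\omega,\qquad \frac{dF}{dk}=6\omega+\frac{2k}\alpha .$$

We need four facts about the threshold:

$$\alpha\omega_*\ge\frac78,\qquad k_*\ge\frac1{\sqrt8},\qquad \omega_*+k_*\ge\frac54,\qquad \frac{dF}{dk}\Big|_*\le2sb_*,\quad s=\frac3{\sqrt2}. \tag{4.4}$$

By (3.2), $F_*\ge(|m|+1)^2$. For $m>0$ this gives $\alpha\omega_*^2\ge1$. For $m<0$ it gives $4(\alpha\omega_*)^2+|m|\alpha\omega_*\ge(|m|+1)^2$. The first fact follows in either case.

Next, at the threshold,

$$4\omega k=M^2-2\sqrt g\,(m-\nu)\ge M .$$

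This is immediate for $m<0$ or $g=0$. Otherwise it follows from $m-\nu\le\mu^2/2\nu$. Since $M\ge b_*\ge\sqrt2\,\omega_*$ and $M\ge\sqrt3$, we obtain the second and third facts.

The last fact reads $(3\omega+k/\alpha)^2\le9\omega(\omega+k)$, and it holds whenever $k\le3\alpha^2\omega$. For $m>0$ this condition is clear. For $m<0$, the bound $F_*\ge m^2$ gives $|m|\le\omega_*(a+\sqrt{5a^2+4})$. Hence $k_*\le(5a^2+3)\omega_*\le3\alpha^2\omega_*$.

Below we express (4.1) in units of $\omega_*e^{-2\pi k_*}/\alpha$.

**The surplus.** Let $x=k_*-k\in[0,0.3]$. By (4.4), $k>0$ and $b_c\ge b_*(1-1.6x)$ in this range. The Hellmann–Feynman theorem gives $-2\le dB_0/dg\le-1$, so $B_0+2g$ is non-decreasing in $\omega$. Together with (3.4) and the convexity of $F$, this implies

$$B_0+\tfrac14-b_c^2\le-2vb_*+F_*-F\le2b_*(sx-v).$$

Equation (3.13) then gives

$$\ln Y_0\le\frac{\sigma\max(0,sx-v)}{1-1.6x}.$$

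The weight in (4.1) is at least $(1-\frac87x)e^{2\pi x}dx$. Using (4.3), with $H(1/\lambda)>0.30$, we obtain the following bounds.

| range of $x$ | $Y_0\le$ | $\Xi\ge$ | integrated weight $\ge$ |
|---|---|---|---|
| $[0,1/6]$ | 1 | 0.30 | 0.261 |
| $[1/6,0.2]$ | 1.58 | 0.26 | 0.083 |
| $[0.2,0.25]$ | 3.67 | 0.15 | 0.153 |
| $[0.25,0.3]$ | 11.1 | 0.06 | 0.193 |

Lower frequencies contribute positively by (4.2). The surplus therefore exceeds $0.134$.

**The deficit.** Now let $x=k-k_*\ge0$. The weight is at most $(1+\frac87x)e^{-2\pi x}dx$. Since $B_0$ does not increase and $b_c\ge b_*>v$, equations (3.4) and (3.13) give $\ln Y_0\le-\sigma v$. The bulk mode with $N=0$ has $\tau\le1$, so it exceeds the lowest brane mode by less than $1/(1+\lambda)<0.172$. This contributes less than $0.0324$ to the deficit.

For the remaining levels we use (3.1) with $\mu$ fixed at $\mu_*$. Then

$$B\ge(M_*+N)^2-\tilde D,\qquad \tilde D=2g-2\nu_*\sqrt g\ge0 .$$

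The function

$$\mathcal M=\sqrt{b_c^2+\tilde D}=\sqrt{2\omega\,[\,2\alpha\omega-a(m+\nu_*)\,]}$$

is concave and equals $M_*$ at the threshold. By (4.4), its $k$-derivative there is at most $sb_*/M_*\le s$. Hence $\mathcal M\le M_*+sx$, and for $x\le N/s$,

$$\sqrt B-b_c\ge M_*+N-\mathcal M\ge N-sx .$$

By (3.15), $\tau\le e^{-\sigma(N-sx)}$ in this range, and $\tau\le1$ beyond it.

Since $\sigma s=3\pi$, one mode of level $N$ contributes at most

$$e^{-2\pi N/s}\Big[\frac3{2\pi}\Big(1+\frac{8N}{7s}\Big)+\frac2{7\pi^2}\Big]\le(0.507+0.258N)\,(0.05172)^N .$$

Multiplying by $N+1$ and summing over $N\ge1$ gives less than $0.0882$. The total deficit is below $0.121$, which proves (4.1) for $m\ne0$.

### 4.3 Axisymmetric modes, $m=0$

Put $\xi=2\sqrt\alpha\,\omega$ and $\epsilon=1/\alpha$. Then $2g=\frac12(1-\epsilon)\xi^2$ and $b_c^2=\xi^2-2g$. The bulk modes satisfy $B\ge(N+1)^2-2g$, and the threshold is at $\xi=1$.

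The weight in (4.1) is proportional to $\xi e^{-\pi\sqrt\alpha\,\xi}d\xi$. We shall bound $\Xi$ from below by a function that is non-negative for $\xi<1$ and non-positive for $\xi>1$. The factor $e^{-\pi(\sqrt\alpha-1)(\xi-1)}$ can only increase the integral of such a function. It therefore suffices to use the weight $\pi^2\xi e^{-\pi\xi}d\xi$, whose integral from $\xi$ to infinity is

$$I(\xi)=(1+\pi\xi)e^{-\pi\xi}.$$

The trial functions $1$ and $\cos\theta$ give $B_0\le\frac14-\frac43g$ and $B_1\le\frac94-\frac85g$ for the first two brane modes. By (3.13),

$$\ln Y_0\le\pi\,\frac{3-(5+\epsilon)\xi^2}{6\xi\sqrt{1+\epsilon}},\qquad \ln Y_1\le\pi\,\frac{25-(9+\epsilon)\xi^2}{10\xi\sqrt{1+\epsilon}}. \tag{4.5}$$

**The surplus.** Equation (4.5) implies $\ln Y_0\le\max\{0,\pi(3-5\xi^2)/6\xi\}$. Using (4.3), with $H(1/\lambda)>0.21$, we obtain the following bounds.

| range of $\xi$ | $Y_0\le$ | $\Xi\ge$ | integrated weight $\ge$ |
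|---|---|---|---|
| $[0.7,1]$ | 1.51 | 0.19 | 0.175 |
| $[0.6,0.7]$ | 2.85 | 0.14 | 0.083 |
| $[0.5,0.6]$ | 6.26 | 0.08 | 0.096 |

The surplus exceeds $0.052$.

**The deficit.** Applying the arithmetic–geometric mean inequality to (4.5) gives

$$\ln Y_0\le-\frac\pi3\sqrt{4\xi^2-3}\quad(\xi\ge1),\qquad \ln Y_1\le-\frac\pi5\sqrt{8\xi^2-25}\quad(\xi\ge2).$$

There are three contributions to consider.

(i) We pair the bulk mode with $N=0$ with the lowest brane mode. For $\xi^2\le\frac32$ the bulk mode has $B\ge\frac14\ge B_0$, so the pair gives no deficit, by (3.9) and the monotonicity of $Y_{\rm br}$. For larger $\xi$ the excess is at most $1/(1+e^{\pi/\sqrt3})<0.141$. The contribution is less than $0.141\,I(\sqrt{3/2})<0.0146$.

(ii) For $1\le\xi\le2$, we compare all bulk levels $N\ge1$ with the second brane mode. Put $\bar b^2=4-2g$. Then $\bar b-b_c\ge2-\xi$, the bulk modes have $B\ge(\bar b+N-1)^2$, and

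$$B_1+\tfrac14\le\bar b^2-(0.7+0.2\,\bar b^2)\le\bar b^2-2\sqrt{0.14}\;\bar b .$$

Set $Z=\max\{e^{\sigma(2-\xi)},5.2\,Y_1\}$. Using (3.16) and $\sum_{N\ge2}(N+1)e^{-\sigma(N-1)}<0.036$, we find that the excess is at most

$$\frac{2.072}{1+Z}-\frac1{1+Z/5.2}.$$

This is below $0.2$ for $Z\ge1$. It is negative for $Z\ge1.8$, and hence for $\xi\le1.85$. The contribution is less than $0.2\,[I(1.85)-I(2)]<0.0014$.

(iii) For $\xi\ge2$, the second brane mode has $\tau>0.84$. The two bulk modes with $N=1$ therefore contribute less than $1.16\,I(2)<0.0158$. For $N\ge2$, equation (3.15) gives $\tau\le\min\{1,e^{-\sigma(N+1-\xi)}\}$. These levels contribute at most

$$\sum_{n\ge3}n\,e^{-\pi n}\Big(1+\pi n+\frac{\pi^2n}{\sigma-\pi}\Big)<0.0088 .$$

The total deficit is below $0.041$. This proves (4.1) for $m=0$ and completes the proof of (1.1).

In both cases our lower bound on $\Xi$ changes sign only at $\omega_*$. Multiplying the weight by $\omega_*/\omega$ preserves the inequality, so (1.1) also holds for the number of particles emitted.

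### 4.4 Fast rotation, $a\to\infty$

We begin with uniform bounds on the mode sums. The letter $C$ denotes absolute constants.

For $k>\omega/2$ we have $b_c^2+2g\le12\alpha k^2$. Equation (3.1) with $\mu=|m|$, together with (3.15), then shows that the sum of $\tau$ over all modes at fixed $k$ is at most $C(1+\sqrt\alpha\,k)^3$. Since $d\omega=dk/\alpha$, these modes carry a power $O(\sqrt\alpha)$.

For $k\le\omega/2$, put

$$z=m-a\omega=\frac{\omega-k}a,\qquad b_-^2=2\omega(\omega-k),\qquad k_+=\max(k,0).$$

Choosing $\nu=\sqrt g$ in (3.1) gives $\sqrt B\ge\sqrt{z^2+b_-^2}+N+\frac12$ in both channels. Also $b_c-b_-\le2k_+$. By (3.15), $\mathcal N\le e^{-2\pi k_+}e^{-\frac52(\sqrt B-b_c)}$, and therefore

$$\mathcal N\le C\,e^{-5N/2}\,e^{-k_+}\big(e^{-z}+e^{-z^2/b_-}\big). \tag{4.6}$$

These two estimates make (2.2) finite at every $a$.

Now let $a\ge1$. For $0<k\le\omega/2$, both $z$ and $z^2/b_-$ are at least $\omega/4a^2$, so these modes carry a power $O(a^4)$. For $k\le0$ we have $z\ge m/\alpha$ and $\omega\le m/\sqrt\alpha$, so the term $e^{-z}$ in (4.6) also contributes $O(a^4)$.

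In the superradiant band we introduce the variables

$$\omega=a^2w,\qquad k=-\omega(r_0^2-1),\qquad u=wr_0^3 .$$

At fixed $\omega$ the values of $k/a^2$ have spacing $1/a$. The sum over $m$ is thus a Riemann sum, with

$$\frac1{2\pi}\sum_m\omega\,d\omega\;\longrightarrow\;\frac{a^5}{\pi}\,u^2du\,\frac{dr_0}{r_0^8},\qquad u>0,\quad r_0>1. \tag{4.7}$$

The remaining term in (4.6) has $z^2/b_-=u/\sqrt2$. It is monotonic in $k$ and integrable against (4.7). By dominated convergence, it remains only to find the limit of $\mathcal N$ for each mode at fixed $w$ and $r_0$.

The angular potential for $\Lambda$ is $(z+a\omega\cos^2\theta)^2/\sin^2\theta$. In the coordinate $x=a\cos\theta$, this becomes $a^2w^2(r_0^2+x^2)^2/\sin^2\theta$, which confines the modes to $x=O(1)$. By the min–max principle, $\Lambda/a^2$ tends to the corresponding eigenvalue $\Lambda_\infty$ of

$$-\nabla^2+w^2(r_0^2+|x|^2)^2 .$$

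This operator acts on the line for brane modes, and on the plane with angular momentum $j$ for bulk modes.

For the radial problem, (3.5) identifies $2\omega\mathcal Q$ with the Wronskian of $\Psi(r)$ and $\overline{\Psi(\bar r)}$. These are the solutions recessive at the two ends of the line ${\rm Im}\,y=-\pi/6$, which crosses the real $r$-axis at $r=\frac12$. On this line

$$W=A^2+O(a^2),\qquad {\rm Re}\,A\ge\tfrac{\sqrt3}2\,a^2w|c| .$$

There are no turning points, and ${\rm Re}\int\sqrt W\,dy$ is monotonic. The Liouville–Green error theorem ([19], chapter 6) therefore applies. It bounds the relative error of the WKB solutions in terms of $\int|W^{-1/4}(W^{-1/4})''|\,|dy|$, which here is $O(a^{-2})$. Expanding $\sqrt W$ gives

$$\ln\mathcal Q=\pi|k|+\int\frac{(\Lambda-j^2a^2/\rho^2)\,d\rho}{2\omega(\rho^2+r_0^2)}+o(1)=\pi|k|+\frac{\pi(\Lambda_\infty+j^2/r_0^2)}{2wr_0}+o(1),$$

where the contour passes between $\rho=0$ and $\rho=-ir_0$, and $j=0$ on the brane. By (3.6),

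$$\mathcal N\to\exp\Big[-\frac{\pi(\Lambda_\infty+j^2/r_0^2)}{2wr_0}\Big].$$

After the rescaling $x\to r_0x/\sqrt u$, the sum over modes becomes $e^{-\pi u/2}\Theta_d(u)$, independently of $r_0$. The integral over $r_0$ in (4.7) equals $1/7$, and we arrive at (1.2).

The limiting ratio can be bounded without computing the spectrum. In the plane, $|x|^4+L^2\ge x_1^4$. Dropping the quartic term on the line gives a second inequality, so that

$$\Theta_2\le\vartheta\,\Theta_1,\qquad \Theta_1\le\vartheta,\qquad \vartheta=\frac1{2\sinh(\pi/\sqrt2)}<0.1098 .$$

In the other direction, a Gaussian trial function gives $\Theta_2\ge e^{-\pi\sqrt2-\pi/2u}$. The mean of $1/u$ under the weight $u^2e^{-\pi u/2}$ is $\pi/4$. By Jensen's inequality, the limiting bulk-to-brane ratio is at least $e^{-\pi\sqrt2-\pi^2/8}/\vartheta>0.031$. Hence

$$3.0\%<\lim_{a\to\infty}\frac{P^{\rm bulk}}{P^{\rm bulk}+P^{\rm brane}}<9.9\% . \tag{4.8}$$

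### 4.5 Consistency with other studies

The normalization of (3.8) can be checked on the $l=0$ modes at $a=0$ and small $\omega$. On the brane, $f_+\simeq1$ and $f_-\simeq\arctan\rho$ at moderate $\rho$, and matching to the flat-space solution gives $\mathcal Q\simeq\pi/2\omega$. In the bulk, $f_\pm\simeq2\rho^{1/2}I_1(\omega\rho)/\omega\rho$, with $I_1$ the modified Bessel function, and $\mathcal Q\simeq4/\omega^2$. Equation (3.6) then yields $\mathcal T\simeq4\omega^2$ and $\mathcal T\simeq\pi\omega^3/2$ respectively. These reproduce the low-energy cross sections $4\pi$ and $2\pi^2$, which are the two horizon areas [20].

The bulk proportions found in [8] satisfy (1.1), and their decrease from 28.3% to 12.5% is compatible with (4.8). The two published numerical studies of the rotating five-dimensional hole [6, 8] disagree on the bulk emission. Our proof relies on neither of them.

## 5 Discussion and conclusions

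We have proved that a singly rotating five-dimensional black hole emits less scalar energy into the bulk than on the brane, whatever its spin. The inequality holds for each azimuthal number, and for the particle flux as well as the power. In the superradiant band it holds at each frequency, with a ratio below 0.36. The dominance of the brane, previously observed at a finite set of spins, is thus a property of the whole five-dimensional family.

We have also found where the numerically observed decrease of the bulk proportion ends. Near extremality the emission is dominated by superradiant modes concentrated at the equator. Both powers grow as $a^5/r_h^7$, with the coefficients (1.2), and the bulk retains a fixed, non-zero share. Rotation therefore cannot remove the missing-energy signal. This limit refers to a fixed classical background, so the typical energy $a^2/r_h^3$ of a quantum must remain small compared with the mass of the hole.

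Several questions remain open. We have not shown that the bulk proportion is monotonic in $a$, and at the spins where numerical values exist they are sharper than our bound of one half. Our method uses the fact that $\Delta$ is quadratic in $r$, so it does not extend directly to six or more dimensions. Finally, the full energy balance of the spin-down phase also involves gravitons, which we have not considered.

## References

[1] N. Arkani-Hamed, S. Dimopoulos and G. Dvali, Phys. Lett. B 429 (1998) 263, hep-ph/9803315.

[2] R. Emparan, G. T. Horowitz and R. C. Myers, Phys. Rev. Lett. 85 (2000) 499, hep-th/0003118.

[3] C. M. Harris and P. Kanti, JHEP 10 (2003) 014, hep-ph/0309054.

[4] S. Hod, Class. Quantum Grav. 28 (2011) 105016.

[5] S. Creek, O. Efthimiou, P. Kanti and K. Tamvakis, arXiv:0709.0241.

[6] E. Jung and D. K. Park, hep-th/0506204.

[7] T. Kobayashi, M. Nozawa and Y. Takamizu, arXiv:0711.1395.

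[8] M. Casals, S. R. Dolan, P. Kanti and E. Winstanley, JHEP 06 (2008) 071, arXiv:0801.4910.

[9] P. Kanti and N. Pappas, arXiv:1003.5125.

[10] P. Kanti and E. Winstanley, arXiv:1402.3952.

[11] Y.-H. Hyun, Y. Kim and S. C. Park, arXiv:1901.10828.

[12] P. Boonserm, A. Chatrabhuti, T. Ngampitipan and M. Visser, arXiv:1405.5678.

[13] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, arXiv:1304.3781.

[14] G. Bonelli, C. Iossa, D. Panea Lichtig and A. Tanzini, arXiv:2105.04483.

[15] D. Fioravanti and D. Gregori, arXiv:2112.11434.

[16] R. C. Myers and M. J. Perry, Ann. Phys. 172 (1986) 304.

[17] R. L. Hall, J. Math. Phys. 24 (1983) 324.

[18] W. E. Milne, Phys. Rev. 35 (1930) 863; H. Kleinert and A. Chervyakov, physics/9712048.

[19] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, New York (1974).

[20] S. R. Das, G. Gibbons and S. D. Mathur, Phys. Rev. Lett. 78 (1997) 417, hep-th/9609052.
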